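\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathbb S}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Db}{\bar D}
\newcommand{\nb}{\bar\nabla}
\newcommand{\gm}{\mathsf g}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tol}{Tol}

\title{Anosov representations from Hodge bundles of arbitrary rank via the Schur algorithm}
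\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polarized complex variation of Hodge structure of odd weight at least three on a closed hyperbolic Riemann surface. Suppose that its Kodaira--Spencer maps, apart from the first and the last, are nonzero isomorphisms. We prove that the monodromy is Anosov, whatever the Hodge numbers, and that half the hyperbolic length separates its logarithmic eigenvalues at a prescribed index. Over compact curves, this extends Filip's Anosov theorem for Hodge numbers $(1,1,1,1)$ to all ranks and all odd weights. In weight three, the equivariant minimal map is a bi-Lipschitz embedding with optimal constants. As an application, if $q\geqslant2p$, then every component of the $\PU_{p,q}$-character variety contains a representation which is Anosov with respect to the Shilov boundary and has a cocompact domain of discontinuity fibering over the surface.
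\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The nonabelian Hodge correspondence describes reductive representations of a closed surface group by holomorphic data, but it seldom reveals whether a representation is discrete. For Hitchin and maximal representations, some components of the Higgs field are isomorphisms and the holonomy is Anosov \cite{Lab,BILW}. The proofs depend on positivity, which is not available in the other components of the character variety. One would like to know when the isomorphisms are sufficient by themselves.

Filip \cite{Fil} showed that they are for real variations of Hodge structure with Hodge numbers $(1,1,1,1)$ whose middle Kodaira--Spencer map is an isomorphism. Further Anosov families were found by Zhang \cite{Zha}, Bronstein--Davalo \cite{BD} and Bronstein--Davalo--Li \cite{BDL}. The last paper also bounds the top eigenvalue below by a Fuchsian length, and reports related work of Davalo--Evans for $G_2'$ and of Virgilio for $\mathrm{SU}_{1,n}$. Li and Zhang \cite{LZ}, whose paper is our starting point, constructed quasi-isometric representations into $\PU_{2,n+1}$ for every non-maximal Toledo invariant, with embedded minimal surfaces and fibered domains of discontinuity. See also \cite{YZ} for thin monodromy.

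In these results the isomorphisms join \emph{line bundles}. Such an isomorphism defines a conformal metric in which it is parallel, and the remaining arrows are compared with this metric. An isomorphism of higher rank is in general parallel for no conformal metric. In this paper we give a method which applies in every rank.

\subsection{Hodge bundles and the Anosov property}
Let $X$ be a closed Riemann surface of genus $g\geqslant2$, with canonical bundle $K$ and universal cover $\D$. Let $d$ and $\ell_X$ denote distance and translation length for the metric $g_X$ of curvature $-1$. A \emph{Hodge bundle of weight $2m+1$} is a Higgs bundle
\[
(E,\theta)=\Bigl(E_0\xrightarrow{\theta_0}E_1\xrightarrow{\theta_1}\cdots\xrightarrow{\theta_{2m-1}}E_{2m}\xrightarrow{\theta_{2m}}E_{2m+1}\Bigr),
\qquad \theta_i\colon E_i\to E_{i+1}\otimes K.
\]
Zero summands are allowed. If $E$ is polystable, it corresponds to a projectively flat variation of Hodge structure with holonomy $\rho\colon\pi_1(X)\to\PU_{p,q}$, where $p$ and $q$ are the ranks of the even and odd parts. Write $\lambda_1(\gamma)\geqslant\lambda_2(\gamma)\geqslant\cdots$ for the logarithms of the moduli of the eigenvalues of a lift of $\rho(\gamma)$ to $\mathrm U_{p,q}$. Our hypothesis is
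\begin{equation}\label{A}\tag{A}
\theta_1,\dots,\theta_{2m-1}\text{ are isomorphisms.}
\end{equation}
We denote the common rank of $E_1,\dots,E_{2m}$ by $b$. Nothing is required of $E_0$, $E_{2m+1}$, $\theta_0$ or $\theta_{2m}$.

Let $\Sy^r=(K^{r/2}\to\cdots\to K^{-r/2})$ be the $r$-th symmetric power of the uniformizing Hodge bundle. The letter $U$ always denotes a stable bundle with zero Higgs field, and $P_r$ denotes the stabilizer of an isotropic $r$-plane.

\begin{theorem}\label{thm:main}
Let $m\geqslant1$, and let $E$ be a polystable Hodge bundle of weight $2m+1$ satisfying \eqref{A} with $b\geqslant1$. Then:
\begin{enumerate}
\item The holonomy $\rho$ is Anosov. In particular, it is discrete and faithful.
\item For every $\gamma\in\pi_1(X)$,
\[
\lambda_{mb}(\gamma)\ \geqslant\ \tfrac12\ell_X(\gamma)\ \geqslant\ \lambda_{mb+1}(\gamma).
\]
\item If $E$ has no summand $\Sy^{2m-1}\otimes U$, then $\lambda_{mb}\geqslant\frac{1+\delta}2\ell_X$ for some $\delta>0$. If $E$ has no summand $\Sy^{2m+1}\otimes U$, then $\lambda_{mb+1}\leqslant\frac{1-\delta}2\ell_X$ for some $\delta>0$. In either case, and so whenever $E$ is stable, $\rho$ is $P_{mb}$-Anosov.
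\end{enumerate}
\end{theorem}

For polystable $E$, condition \eqref{A} depends only on the ranks and degrees of the $E_i$ (Lemma~\ref{lem:numerical}). The theorem therefore applies to entire moduli spaces of Hodge bundles. Unlike the maximal variations of \cite{BCGT}, these bundles need not be built from the uniformizing one and a unitary one. For real variations of weight three, such as the third cohomology of a smooth projective family of threefolds, the hypothesis is a single equality of degrees.

\begin{corollary}\label{cor:real}
A polarized real variation of Hodge structure of weight three on $X$ with $h^{2,1}>0$ and $\deg E^{2,1}=h^{2,1}(g-1)$ has Anosov, and hence injective, monodromy.
\end{corollary}

For $h^{3,0}=h^{2,1}=1$ this is due to Filip, who also allows cusps.

\subsection{Minimal embeddings}
In weight three we obtain a pointwise inequality. Let $\sigma_1(x,y)\geqslant\sigma_2(x,y)\geqslant\cdots$ be the singular values, for the harmonic metric, of parallel transport from $x$ to $y$ in $\D$. Let $h\colon\D\to\mathcal X_{p,q}$ be the equivariant minimal map to the symmetric space. We normalize the distance by $d_{\mathcal X}(h_x,h_y)^2=\sum_i(\log\sigma_i(x,y))^2$.

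\begin{theorem}\label{thm:three}
Let $E$ be as in Theorem~\ref{thm:main} with $m=1$. Then:
\begin{enumerate}
\item For every flat section $s=s_0+s_1+s_2+s_3$ on $\D$, the function $w_s=|s_1|^2+|s_2|^2-|s_0|^2-|s_3|^2$ satisfies $\operatorname{Hess}w_s\geqslant w_s\,g_X$.
\item For all $x,y\in\D$, we have $\sigma_b(x,y)\geqslant e^{d(x,y)/2}$ and
\[
\sqrt{b/2}\;d(x,y)\leqslant d_{\mathcal X}(h_x,h_y)\leqslant\sqrt{5b}\;d(x,y).
\]
In particular, $h$ is a bi-Lipschitz embedding.
\end{enumerate}
\end{theorem}

The two constants are attained by $\Sy^1\otimes U$ and $\Sy^3\otimes U$.

\subsection{Non-maximal representations and domains of discontinuity}
Taking $E_0=0$ gives non-maximal representations in every real rank which are Anosov for the same parabolic subgroup as the maximal ones. For $p<q$, we normalize the Toledo invariant so that the Milnor--Wood inequality reads $|\Tol|\leqslant p(2g-2)$.

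\begin{theorem}\label{thm:components}
Let $1\leqslant p<q$. Every component of the $\PU_{p,q}$-character variety of $\pi_1(X)$ with $|\Tol|\geqslant(2p-q)(2g-2)$ contains a representation $\rho$ with the following properties:
\begin{enumerate}
\item It is $P_p$-Anosov, and it admits an equivariant bi-Lipschitz minimal embedding $\D\to\mathcal X_{p,q}$.
\item It acts freely, properly discontinuously and cocompactly on a nonempty open set of isotropic lines in $\C^{p,q}$. The quotient is a smooth fiber bundle over $X$ whose fiber is an $S^{2q-3}$-bundle over $\mathbb{CP}^{p-1}$.
\end{enumerate}
If $q\geqslant2p$, this covers all components.
\end{theorem}

\begin{remark}
For $m=b=\rank E_0=1$, our bundles are those of \cite{LZ} with $\beta=0$. We do not treat the non-nilpotent Higgs fields considered there.
\end{remark}

\subsection{The Schur algorithm}
Schur \cite{Sch} attached a sequence of parameters to the Taylor series of a holomorphic function, and the function is bounded by one when these parameters lie in the unit disc. Allowing finitely many of them outside the disc leads to the classes of Krein and Langer \cite{KL}. We run a matrix version of this algorithm on the middle step of the Hodge filtration, and we let the base point move. The parameters $\Phi_0=\theta_m,\Phi_1,\dots,\Phi_m$ then satisfy elliptic equations.

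Outside a degenerate case, the maximum principle shows that $\Phi_0,\dots,\Phi_{m-1}$ expand and $\Phi_m$ contracts. The expansion uses \eqref{A} and Ahlfors' device of changing the radius of the disc \cite{Ahl}. The contraction gives a Hermitian form which increases along geodesics, and hence an exponential dichotomy, in the manner of \cite{Lew}. Finally, the irreducibility theorem of \cite{BGGH} determines the index of the dichotomy.

We expect the other half-integers to behave in the same way.

\begin{conj}
In Theorem~\ref{thm:main}, $\lambda_{jb}\geqslant(m-j+\frac12)\ell_X\geqslant\lambda_{jb+1}$ for all $1\leqslant j\leqslant m$.
\end{conj}

\subsection*{Organization}
Section~\ref{sec:hodge} fixes conventions. Section~\ref{sec:schur} sets up the Schur algorithm, and Section~\ref{sec:estimates} estimates its parameters. Theorem~\ref{thm:main} is proved in Section~\ref{sec:anosov}, and Theorems~\ref{thm:three} and~\ref{thm:components} in Section~\ref{sec:three}.

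\section{Hodge bundles}\label{sec:hodge}

\subsection{Harmonic metrics and singular values}
We use the following standard facts \cite{Cor,Sim88,Sim92,Sim94}; see \cite{BGG} for nonzero degree. A polystable Hodge bundle is a direct sum of stable ones. It has a harmonic metric $h$ for which the $E_i$ are orthogonal. The connection $\nabla^h+\theta+\theta^*$ is projectively flat and preserves $S=\bigoplus(-1)^ih|_{E_i}$. Stable bundles correspond to irreducible representations. The correspondence respects tensor products and is continuous on moduli spaces.

On $\D$ we remove the central curvature by twisting with a line bundle. Let $V$ be the space of flat sections and $n=\dim V$. Any lift of $\rho(\gamma)$ to $\mathrm U(V,S)$ carries $E_i(x)$ to $E_i(\gamma x)$. The subbundles $E_0\oplus\cdots\oplus E_i$ of $\D\times V$ are holomorphic, so all objects below are real analytic.

The numbers $\sigma_i(x,y)$ are the singular values of the identity $(V,h_x)\to(V,h_y)$, and $\sigma_i\sigma_{n+1-i}=1$. By \cite{KLP,BPS}, $\rho$ is $P_r$-Anosov if and only if $\sigma_r/\sigma_{r+1}\geqslant ce^{cd}$ on $\D\times\D$ for some $c>0$.

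\begin{definition}\label{def:gap}
We say that $E$ has a \emph{gap of index $r\geqslant0$} if there are $C,\delta>0$ such that, for all $x,y\in\D$ and $t=d(x,y)/2$,
\[
\sigma_r(x,y)\geqslant C^{-1}e^{(1+\delta)t},\qquad \sigma_{r+1}(x,y)\leqslant Ce^{(1-\delta)t}.
\]
The first condition is omitted when $r=0$.
\end{definition}

\begin{lemma}\label{lem:numerical}
If $E$ is polystable, then $\theta_i$ is an isomorphism if and only if $E_i$ and $E_{i+1}\otimes K$ have the same rank and degree.
\end{lemma}
\begin{proof}
Suppose they do. Then the kernel $A$ and the cokernel $B$ of $\theta_i$ have the same rank and degree. If $A=0$, then $B=0$. Otherwise $A$ is a Higgs subsheaf of $E$ and $B\otimes K^{-1}$ is a Higgs quotient. Their slopes satisfy $\mu(A)\leqslant\mu(E)\leqslant\mu(A)-(2g-2)$, which is absurd.
\end{proof}

\subsection{Reference metrics}
For $R\geqslant1$, consider on the unit disc $\D$ the metric
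\[
\gm_R=\frac{R^2|dx|^2}{(R^2-|x|^2)^2}
\]
of curvature $-4$. Thus $\gm_1=g_X/4$. We use $\gm_R$ to measure tensors and to identify $\bar K$ with $K^{-1}$. The two parts of a connection on a bundle $B$ then become operators $D\colon B\to B\otimes K$ and $\Db\colon B\to B\otimes K^{-1}$. Put
\[
F_B=D\Db-\Db D,\qquad \Delta=\tfrac12(D\Db+\Db D).
\]
Then $F_K=2$, and Hitchin's equation reads $F_{E_i}=\theta_i^*\theta_i-\theta_{i-1}\theta_{i-1}^*$.

Hermitian forms are linear in the first variable. Adjoints are written $*$ for definite forms and $\dagger$ for indefinite ones, so that $D(\Phi^\dagger)=(\Db\Phi)^\dagger$. The operator norm is $\|\cdot\|$.

For $|z|=R$, let $\zeta$ be the unit section of $K^{-1}$ pointing towards $z$. For $R=1$, it is $(1-|x|^2)\frac{z-x}{1-\bar xz}\partial_x$. A computation at $x=0$ and homogeneity give
\begin{equation}\label{eq:zeta}
D\zeta=-1,\qquad\Db\zeta=\zeta^2.
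\end{equation}
A dot denotes the derivative along $\gm_R$-geodesics which run towards $z$ with arc length $t$. Thus $\dot a=2\re(\zeta Da)$ for a real function $a$.

The next estimate is a standard Schwarz lemma; compare \cite{DL}.

\begin{lemma}\label{lem:schwarz}
Let $R=1$ and let $E$ be polystable of weight $2m+1$, with $m\geqslant0$. Then $\|\theta_{m\pm j}\|^2\leqslant(m+1)^2-j^2$ for $0\leqslant j\leqslant m$.
\end{lemma}
\begin{proof}
Let $M_i=\max_X\|\theta_i\|^2$ and $M_{-1}=M_{2m+1}=0$. If $M_i>0$, choose unit vectors $f,e$ at a maximum point with $\theta_if=\sqrt{M_i}\,e$. Extend them so that $\Db f=0$, $De=0$ and their first derivatives vanish at that point. Then $\ip{\theta_if}{e}$ is holomorphic, and $\log(|f|^2|e|^2/|\ip{\theta_if}{e}|^2)$ has a local minimum. Hence
\[
0\leqslant\ip{F_{E_{i+1}\otimes K}e}{e}-\ip{F_{E_i}f}{f}\leqslant M_{i-1}-2M_i+M_{i+1}+2.
\]
The right side is also nonnegative if $M_i=0$. So the sequence $M_i-(i+1)(2m+1-i)$ is convex. It vanishes at $i=-1$ and $i=2m+1$, and is therefore nonpositive.
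\end{proof}

\section{The Schur algorithm}\label{sec:schur}

This section is local, and $R\geqslant1$ is fixed.

\subsection{Systems of level \texorpdfstring{$k$}{k}}

\begin{definition}
A \emph{system of level $k$} on an open subset of $\D$ consists of:
\begin{itemize}
\item holomorphic bundles $P,Q$ with nondegenerate Hermitian forms, both denoted by $S$, and their Chern connections;
\item smooth maps $\Phi\colon P\to Q$ and $\Psi\colon P\to Q\otimes K^{-1}$;
\item for each $|z|=R$, a smooth isometry $s\mapsto(u,v)$ from the trivial bundle $(V,S)$ onto $P\oplus Q$.
\end{itemize}
We require that, for every $z$ and every $s\in V$,
\begin{equation}\label{eq:lax}
\begin{aligned}
Du&=\Psi^\dagger v, & \Db u&=(k+1)\zeta\Phi^\dagger v,\\
Dv&=(k+1)\zeta^{-1}(v-\Phi u),\qquad & \Db v&=-(k+1)\zeta v-\Psi u.
\end{aligned}
\end{equation}
\end{definition}

The equations \eqref{eq:lax} describe the flat sections of a connection preserving $S$. Such a connection is determined by its $(0,1)$-part. Since $s\mapsto(u,v)$ is an isometry, the two equations on the right therefore imply the two on the left.

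Our initial system, of level $0$, is
\[
P=E_0\oplus\cdots\oplus E_m,\quad Q=P^\perp\otimes K,\quad \Phi=\theta_m,\quad\Psi=0,\quad (u,v)=(s_P,\zeta^{-1}s_{P^\perp}).
\]
Here $P$ and $P^\perp$ carry the projections of the flat connection. The equations \eqref{eq:lax} follow from the flatness of $s$, from $\theta_m^\dagger=-\theta_m^*$ and from \eqref{eq:zeta}.

\begin{lemma}\label{lem:structure}
A system of level $k$ satisfies
\[
\begin{aligned}
\Db\Phi&=-\Psi, & F_P&=\Psi^\dagger\Psi-(k+1)^2\Phi^\dagger\Phi,\\
D\Psi&=k(k+1)\Phi,\qquad & F_Q&=2(k+1)-\Psi\Psi^\dagger+(k+1)^2\Phi\Phi^\dagger .
\end{aligned}
\]
\end{lemma}
\begin{proof}
Differentiating the first row of \eqref{eq:lax} gives
\[
F_Pu=\bigl(\Psi^\dagger\Psi-(k+1)^2\Phi^\dagger\Phi\bigr)u+\bigl(k(k+1)\Phi-D\Psi\bigr)^\dagger v+(k+1)\zeta(\Db\Phi+\Psi)^\dagger v.
\]
At a given point, $u$, $v$ and the unit vector $\zeta$ are arbitrary. This proves three of the identities. Using them in the second row, we find
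\begin{align*}
D\Db v&=(k+1)v-(k+1)^2(v-\Phi u)-k(k+1)\Phi u-\Psi\Psi^\dagger v,\\
\Db Dv&=-(k+1)(v-\Phi u)-(k+1)^2(v+\Phi\Phi^\dagger v).
\end{align*}
The difference is the formula for $F_Q$.
\end{proof}

\begin{proposition}\label{prop:step}
Given a system of level $k$, suppose that $T=1+\Phi^\dagger\Phi$ is invertible, and hence so is $T'=1+\Phi\Phi^\dagger$. Equip the holomorphic bundles $P_+=P$ and $Q_+=Q\otimes K$ with the forms $S(T\cdot,\cdot)$ and $S(T'^{-1}\cdot,\cdot)$. Then
\[
u_+=T^{-1}(u+\Phi^\dagger v),\quad v_+=\zeta^{-1}(v-\Phi u),\quad
\Phi_+=\frac{D\Phi+\Phi\Psi^\dagger\Phi}{k+2},\quad\Psi_+=(k+1)\Phi T
\]
define a system of level $k+1$.
\end{proposition}
\begin{proof}
With $y=\zeta T'^{-1}v_+$, we have the orthogonal decomposition $(u,v)=(u_+,\Phi u_+)+(-\Phi^\dagger y,y)$. It shows that $(u,v)\mapsto(u_+,v_+)$ is an isometry. It remains to check the two $\Db$-equations.

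By \eqref{eq:lax} and $\Db\Phi=-\Psi$,
\begin{equation}\label{eq:step}
\Db(\zeta v_+)=\Db(v-\Phi u)=-(k+1)\zeta T'v .
\end{equation}
Since $T'v=\Phi Tu_+ +\zeta v_+$, this says that $\Db v_+=-(k+2)\zeta v_+-\Psi_+u_+$.

Next differentiate $u_+=u+\Phi^\dagger T'^{-1}(\zeta v_+)$. The term $\Db u$ cancels against the term coming from \eqref{eq:step}, and we are left with
\[
\Db u_+=\zeta\,\Db(\Phi^\dagger T'^{-1})v_+=\zeta\,T^{-1}\bigl((D\Phi)^\dagger+\Phi^\dagger\Psi\Phi^\dagger\bigr)T'^{-1}v_+ .
\]
The adjoint of $\Phi_+$ for the new forms is $T^{-1}\Phi_+^\dagger T'^{-1}$, so this is the required equation.
\end{proof}

Starting from the initial system and repeating this step as long as possible, we obtain $S_k$, $\Phi_k$, $\Psi_k$, $u_k$, $v_k$. We call $\Phi_k$ the $k$-th \emph{Schur parameter}. At a fixed point of $\D$, the map $s\mapsto(u_k,v_k)$ is a rational function of $z$.

\subsection{A Hermitian form along geodesics}
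For each point and each $z$, define Hermitian forms on $V$ by
\[
N_k=\sum_{l=0}^k\bigl(S_l(u_l,u_l)-S_l(v_l,v_l)\bigr),\qquad
Y_k=S_k(u_k,u_k)-S_k(v_k,v_k)+2\re S_k(\Phi_ku_k,v_k).
\]

\begin{proposition}\label{prop:monotone}
We have $\dot N_k+2N_k=2(k+1)Y_k$.
\end{proposition}
\begin{proof}
Put $a_l=S_l(u_l,u_l)$ and $c_l=S_l(\Phi_lu_l,v_l)$. By \eqref{eq:lax},
\[
\zeta Da_l=\zeta S_l(v_l,\Psi_lu_l)+(l+1)c_l.
\]
For $l\geqslant1$, write the objects of level $l-1$ without subscripts. Then
\[
\zeta S_l(v_l,\Psi_lu_l)=l\,S(v-\Phi u,\Phi u_l)=l\,S(Tu_l-Tu,u_l)=l(a_l-a_{l-1}-c_{l-1}).
\]
Hence $\zeta Da_l+a_l=(l+1)(a_l+c_l)-l(a_{l-1}+c_{l-1})$. Summing over $l$, we find that $A=\sum_{l\leqslant k}a_l$ satisfies $\dot A+2A=2(k+1)(a_k+\re c_k)$. Since each $s\mapsto(u_l,v_l)$ is an isometry, we have $N_k=2A-(k+1)S(s,s)$ and $Y_k=2a_k+2\re c_k-S(s,s)$. The formula follows.
\end{proof}

\subsection{The definite part}
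Assume \eqref{A}, which is an empty condition if $m=0$. Omitting powers of $K$, put
\[
P^k=E_{m-k}\oplus\cdots\oplus E_m,\qquad Q^k=E_{m+1}\oplus\cdots\oplus E_{m+1+k}\qquad(0\leqslant k\leqslant m),
\]
and $P^{-1}=Q^{-1}=0$. For $k<m$ these two bundles have the same rank. At level $k$ we write $\alpha=\theta_{m-k-1}$ and $\beta=\theta_{m+k+1}$ for the arrows entering $P^k$ and leaving $Q^k$. Both are zero when $k=m$.

We say that level $0$ is \emph{reached} everywhere. For $k<m$, level $k+1$ is reached where level $k$ is reached and all singular values of $\Phi_k\colon P^k\to Q^k$ exceed $1$. Singular values refer to the definite metrics supplied by the next lemma.

\begin{lemma}\label{lem:definite}
Where level $k$ is reached, the system of level $k$ is defined and has the following properties.
\begin{enumerate}
\item The summands $P^{k-1},E_{m-k},\dots,E_0$ of $P$ are $S_k$-orthogonal, and $S_k=S_0$ on these $E_i$. The same holds for the summands $Q^{k-1},E_{m+1+k},\dots,E_{2m+1}$ of $Q$.
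\item The form $(-1)^{m-k}S_k$ is positive definite on $P^k$ and negative definite on $Q^k$.
\item $\Phi_k$ lies in the block $\Hom(P^k,Q^k)$. The map $\Psi_k$ lies in the block $\Hom(P^{k-1},Q^{k-1})$, where its singular values are $k$ times those of $\Phi_{k-1}$.
\end{enumerate}
Let $\nabla,\nb$ be the projections of $D,\Db$ to $P^k$ and $Q^k$. Dropping the subscript $k$, we have
\begin{equation}\label{eq:definite}
\begin{aligned}
\nb\Phi&=-\Psi, & F_{P^k}&=(k+1)^2\Phi^*\Phi-\Psi^*\Psi-\alpha\alpha^*,\\
\nabla\Psi&=k(k+1)\Phi,\qquad & F_{Q^k}&=2(k+1)-(k+1)^2\Phi\Phi^*+\Psi\Psi^*+\beta^*\beta .
\end{aligned}
\end{equation}
Where level $k+1$ is reached,
\begin{equation}\label{eq:next}
(k+2)\Phi_{k+1}=\nabla\Phi-\Phi\Psi^*\Phi-\Phi\alpha+\beta\Phi .
\end{equation}
\end{lemma}
\begin{proof}
Properties (1)--(3) hold for $k=0$. Assume them at level $k$. By (2), $\Phi^\dagger=-\Phi^*$ and $\Psi^\dagger=-\Psi^*$.

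The algorithm does not change the holomorphic structures, apart from twisting by $K$. So the only off-diagonal entry of $\Db$ on $P^k\oplus(P^k)^\perp$ is $\alpha^*$, and on $Q^k\oplus(Q^k)^\perp$ it is $\beta^*$. By (1), the off-diagonal entries of $D$ are $\alpha$ and $\beta$. Therefore the diagonal blocks of $F_P$ and $F_Q$ on $P^k$ and $Q^k$ are $F_{P^k}+\alpha\alpha^*$ and $F_{Q^k}-\beta^*\beta$. Moreover $D\Phi=\nabla\Phi-\Phi\alpha+\beta\Phi$. Now \eqref{eq:definite} and \eqref{eq:next} follow from Lemma~\ref{lem:structure} and Proposition~\ref{prop:step}.

Suppose that level $k+1$ is reached. Put $W=(\Phi^*\Phi-1)^{1/2}$ on $P^k$ and $W'=(\Phi\Phi^*-1)^{1/2}$ on $Q^k$. Then $T=-W^2$ on $P^k$ and $T'=-W'^2$ on $Q^k$, and both are the identity on the orthogonal complements. Thus the forms change sign on $P^k$ and $Q^k$, where the new norms are $|Wf|$ and $|W'^{-1}e|$. This proves (1) and (2) at level $k+1$. Property (3) follows from \eqref{eq:next} and from $W'^{-1}\Psi_{k+1}W^{-1}=-(k+1)\Phi$.
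\end{proof}

\section{Estimates of the Schur parameters}\label{sec:estimates}

In this section $E$ is stable. Either $m=0$, or $m\geqslant1$ and \eqref{A} holds with $b\geqslant1$. We write $\kmin$ and $\kmax$ for the extreme singular values of $\Phi=\Phi_k\colon P^k\to Q^k$.

\subsection{Bochner inequalities}
Let $f,e$ be unit vectors at a point $x$ with $\Phi f=\kappa e$, $\Phi^*e=\kappa f$ and $\kappa>0$. Put $\omega=|\Psi f|^2+|\Psi^*e|^2$ and
\begin{equation}\label{eq:B}
B=(k+1)^2(\kappa^2-1)-\tfrac12(1-\kappa^{-2})\,\omega-\tfrac12\bigl(|\alpha^*f|^2+|\beta e|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:bochner}
There is a constant $C$, locally bounded where $\kappa>0$, such that:
\begin{enumerate}
\item If $\kappa=\kmax(x)$, there is a smooth $\psi\leqslant\kmax$ near $x$ with $\psi=\kappa$ and $\Delta\psi\geqslant\kappa B-C|d\psi|$ at $x$.
\item If $k<m$ and $\kappa=\kmin(x)$, there is a smooth $\psi\geqslant\kmin^2$ near $x$ with $\psi=\kappa^2$ and $\Delta\psi\leqslant2\kappa^2B+C|d\psi|$ at $x$.
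\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:definite},
\begin{equation}\label{eq:laplace}
\Delta\Phi=-k(k+1)\Phi-\tfrac12(F_{Q^k}\Phi-\Phi F_{P^k}),
\end{equation}
and hence $\ip{(\Delta\Phi)f}{e}=\kappa B-\omega/(2\kappa)$.

(1) Extend $f,e$ so that, at $x$,
\[
\nb f=0,\quad\nabla e=0,\quad\nabla f=-\Psi^*e/\kappa,\quad\nb e=-\Psi f/\kappa .
\]
Let $\phi=\re\ip{\Phi f}{e}-\frac\kappa2(|f|^2+|e|^2)$. The second derivatives of $f$ and $e$ cancel in $\Delta\phi(x)$, and
\[
\Delta\phi=\ip{(\Delta\Phi)f}{e}-\re\ip{\Psi\nabla f}{e}-\re\ip{\Psi f}{\nb e}-\tfrac\kappa2\bigl(|\nabla f|^2+|\nb e|^2\bigr)=\kappa B .
\]
Take $\psi=\kappa+2\phi/(|f|^2+|e|^2)$.

(2) Here $\Phi$ is invertible, so we can extend $f$ with $\nb f=0$ and $\nabla(\Phi f)=0$ at $x$. For $\phi=|\Phi f|^2-\kappa^2|f|^2$, we obtain at $x$
\[
\Delta\phi=2\kappa\ip{(\Delta\Phi)f}{e}+\omega-|\kappa\nabla f+\Psi^*e|^2\leqslant2\kappa^2B .
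\]
Take $\psi=\kappa^2+\phi/|f|^2$.
\end{proof}

\begin{corollary}\label{cor:strong}
Suppose that level $k$ is reached on $\D$.
\begin{enumerate}
\item If $k<m$ and $\kmin\geqslant1$, then either $\kmin>1$ everywhere or $\kmin\equiv1$.
\item If $k=m$ and $\kmax\leqslant1$, then either $\kmax<1$ everywhere or $\kmax\equiv1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $B\leqslant(k+1)^2(\kappa^2-1)$. In the second case $\alpha=\beta=0$, so $B\geqslant(k+1)^2(\kappa^2-1)$. Apply the strong maximum principle with support functions \cite{Cal} to $\kmin^2-1$ and to $1-\kmax$ near their zeros.
\end{proof}

\subsection{The equality case}
Call $E$ \emph{rational} if there is a $\rho$-equivariant map $\Xi\colon\partial\D\to\mathrm{Gr}_a(V)$, with $0<a<n$, which extends to a holomorphic map on $\mathbb{CP}^1$.

\begin{lemma}\label{lem:equality}
Let $R=1$, and suppose that the constant alternative occurs in Corollary~\ref{cor:strong}. Then $E$ is rational. If moreover $k=0$, then $E\cong\Sy^1\otimes U$.
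\end{lemma}
\begin{proof}
Choose a disc $O\subset\D$ on which the singular value $1$ has constant multiplicity. Over $O$, consider the bundle
\[
\mathcal N=\{(f,e)\in P^k\oplus Q^k\mid \Phi f=e,\ \Phi^*e=f\}.
\]
For a section $(f,e)$ of $\mathcal N$, differentiation gives
\begin{equation}\label{eq:null}
\nabla f+\Psi^*e=\Phi^*\nabla e,\qquad \nb e+\Psi f=\Phi\nb f .
\end{equation}
Thus $\ip{\nabla f+\Psi^*e}{f}=\ip{\nabla e}{e}$ and $\ip{\nb e+\Psi f}{e}=\ip{\nb f}{f}$. Apply $\nb$ to the first identity and $\nabla$ to the second, and add. Using \eqref{eq:null} again, we get
\[
\ip{F_{Q^k}e}{e}-\ip{F_{P^k}f}{f}+2k(k+1)|f|^2-|\Psi^*e|^2-|\Psi f|^2+|\Phi^*\nabla e|^2+|\Phi\nb f|^2=|\nabla e|^2+|\nb f|^2 .
\]
By \eqref{eq:definite}, this reduces to
\[
|\alpha^*f|^2+|\beta e|^2+\bigl(|\Phi^*\nabla e|^2-|\nabla e|^2\bigr)+\bigl(|\Phi\nb f|^2-|\nb f|^2\bigr)=0 .
\]
If $\kmin\equiv1$, all four terms are nonnegative. If $k=m$ and $\kmax\equiv1$, all four are nonpositive. In both cases they vanish. Hence $\alpha^*f=0$, $\beta e=0$, and both $(\Phi^*\nabla e,\nabla e)$ and $(\nb f,\Phi\nb f)$ take values in $\mathcal N$.

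By \eqref{eq:null}, the two parts of the connection defined by \eqref{eq:lax} send $(f,e)$ to
\[
(\Phi^*\nabla e,\nabla e)\qquad\text{and}\qquad(\nb f,\Phi\nb f)+(k+1)\zeta\,(f,e).
\]
So this connection preserves $\mathcal N$, for every $z$. Define
\[
\Xi(z)=\{s\in V\mid v_k=\Phi u_k\text{ and }u_k=\Phi^*v_k\text{ on }\D\}.
\]
This is equivariant. By the invariance of $\mathcal N$ and analyticity, it suffices to impose the two equations at a single point of $O$. Thus $\Xi(z)$ has dimension $\rank\mathcal N$ and depends rationally on $z$.

If $k=0$, then at a point of $O$ we have $\Xi(z)=\{f+\zeta\Phi f\mid \Phi^*\Phi f=f\}$. These subspaces span $V$, because $\rho$ is irreducible. Hence $E=E_m\oplus E_{m+1}$, and $\theta_m$ is a unitary isomorphism on $O$. By analyticity it is one everywhere.
\end{proof}

\subsection{Lower bounds}
We now vary the reference metric. Write $\gm_R=\varepsilon^2\gm_1$, so that
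\[
\varepsilon(R,x)=\frac{R(1-|x|^2)}{R^2-|x|^2}\leqslant\frac1R .
\]
The $\gm_1$-gradient of $\log\varepsilon$ is bounded uniformly in $R$. For $R_0>1$ and $\varepsilon_0>0$, the set of $(R,x)$ with $R\geqslant R_0$ and $\varepsilon\geqslant\varepsilon_0$ is compact.

\begin{lemma}\label{lem:asymptotic}
For each $k<m$ there are $C,\varepsilon_0>0$ such that, on $\{\varepsilon<\varepsilon_0\}$, level $k$ is reached and all singular values of $\Phi_k$ lie between $C^{-1}\varepsilon^{-1}$ and $C\varepsilon^{-1}$.
\end{lemma}
\begin{proof}
Since $X$ is compact, all $\theta_i$ are $O(\varepsilon^{-1})$ with respect to $\gm_R$. By \eqref{A}, the singular values of $\theta_1,\dots,\theta_{2m-1}$ are comparable to $\varepsilon^{-1}$. This proves the case $k=0$.

Assume the statement up to $k$, where $k+1<m$, and decrease $\varepsilon_0$ as needed. Then level $k+1$ is reached. By \eqref{eq:definite}, the curvatures $F_{P^k}$ and $F_{Q^k}$ are $O(\varepsilon^{-2})$. This means that the curvature forms are bounded with respect to $\gm_1$. By \eqref{eq:laplace}, the $\gm_1$-Laplacian of $\Phi$ is $O(\|\Phi\|)$. On $\gm_1$-balls of a fixed small radius, take a Coulomb gauge \cite{Uhl} and apply the interior $W^{2,4}$ estimate. It bounds the $\gm_1$-norm of $\nabla\Phi$ by $O(\varepsilon^{-1})$. So $\nabla\Phi=O(\varepsilon^{-2})$ with respect to $\gm_R$.

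Let $W,W'$ be as in the proof of Lemma~\ref{lem:definite}, and put $G=\Phi W^{-1}=W'^{-1}\Phi$. The singular values of $G$ are close to $1$, and $W'^{-1}(\nabla\Phi)W^{-1}=O(1)$. By \eqref{eq:next}, the singular values of $(k+2)\Phi_{k+1}$ are those of
\[
\begin{pmatrix}G&0\\0&1\end{pmatrix}
\begin{pmatrix}-\Psi^*&-\alpha\\ \beta&0\end{pmatrix}
\begin{pmatrix}G&0\\0&1\end{pmatrix}+O(1)\colon\ P^k\oplus E_{m-k-1}\longrightarrow Q^k\oplus E_{m+k+2},
\]
computed in the metrics of level $k$. Up to signs, the middle matrix is the orthogonal direct sum of
\[
\Psi^*\colon Q^{k-1}\to P^{k-1},\qquad\alpha\colon E_{m-k-1}\to E_{m-k},\qquad\beta\colon E_{m+k+1}\to E_{m+k+2}.
\]
All three have singular values comparable to $\varepsilon^{-1}$. For $\Psi^*$ this follows from Lemma~\ref{lem:definite}(3) and induction. For $\alpha$ and $\beta$ it follows from \eqref{A}, because $k+1<m$. This completes the induction.
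\end{proof}

\begin{proposition}\label{prop:lower}
Let $k<m$. If level $k$ is reached on $\D$ for $R=1$, then $\kmin\geqslant1$ there.
\end{proposition}
\begin{proof}
We show by induction on $k<m$ that, for every $R>1$, level $k$ is reached on $\D$ and $\kmin>1$. The proposition then follows by letting $R\to1$.

By induction, level $k$ is reached for all $R>1$, and $\kmin$ is continuous in $(R,x)$. Suppose that $\{R\geqslant R_0,\ \kmin\leqslant1\}$ is nonempty for some $R_0>1$. This set is compact by Lemma~\ref{lem:asymptotic}, so it contains a point with largest $R$. For this $R$, we have $\kmin\geqslant1$ on $\D$, with equality somewhere. Corollary~\ref{cor:strong} gives $\kmin\equiv1$. This contradicts Lemma~\ref{lem:asymptotic}, since $\varepsilon\to0$ as $|x|\to1$.
\end{proof}

\subsection{Upper bounds}
From now on $R=1$.

\begin{proposition}\label{prop:upper}
If level $k$ is reached on $\D$, then $(k+1)\|\Phi_k\|\leqslant m+1$.
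\end{proposition}
\begin{proof}
For $k=0$ this is Lemma~\ref{lem:schwarz}. Let $k\geqslant1$ and argue by induction. The function $\kmax$ descends to $X$. Let $\kappa$ be its maximum, and suppose that $(k+1)\kappa>m+1$. Then $\kappa>1$, and Lemma~\ref{lem:bochner}(1) gives $B\leqslant0$ at a maximum point.

By induction and Lemma~\ref{lem:definite}(3), $\|\Psi\|\leqslant m+1$. By Lemma~\ref{lem:schwarz}, $\|\alpha\|^2$ and $\|\beta\|^2$ are at most $(m+1)^2-(k+1)^2$. The vector $\Psi f$ depends only on the component of $f$ in $P^{k-1}$, and $\alpha^*f$ only on the orthogonal component in $E_{m-k}$. Therefore
\[
(1-\kappa^{-2})|\Psi f|^2+|\alpha^*f|^2\leqslant\max\bigl\{(1-\kappa^{-2})(m+1)^2,\ (m+1)^2-(k+1)^2\bigr\}<(k+1)^2(\kappa^2-1).
\]
The same bound holds for $(1-\kappa^{-2})|\Psi^*e|^2+|\beta e|^2$. So \eqref{eq:B} gives $B>0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:contraction}
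If $E$ is not rational, then level $m$ is reached on $\D$ and $\max_X\|\Phi_m\|<1$. If $m=0$, then $\max_X\|\theta_0\|<1$ unless $E\cong\Sy^1\otimes U$.
\end{corollary}
\begin{proof}
For $k<m$, Proposition~\ref{prop:lower}, Corollary~\ref{cor:strong} and Lemma~\ref{lem:equality} let us pass from level $k$ to level $k+1$. At level $m$, Proposition~\ref{prop:upper} gives $\kmax\leqslant1$. Apply Corollary~\ref{cor:strong} and Lemma~\ref{lem:equality} once more.
\end{proof}

\section{Anosov property}\label{sec:anosov}

Fix $m\geqslant1$. We call the bundles $\Sy^{2m-1}\otimes U$ and $\Sy^{2m+1}\otimes U$ \emph{exceptional}.

\subsection{The non-rational case}

\begin{proposition}\label{prop:gap}
Let $E$ be stable and satisfy \eqref{A} with $b\geqslant1$. If $E$ is not rational, then it has a gap.
\end{proposition}
\begin{proof}
A unit tangent vector $\xi$ of $\D$ determines a base point and a forward endpoint, and hence a Hermitian form $N=N_m(\xi)$ on $V$. This family is continuous and equivariant. At level $m$ we have $P=P^m$ and $Q=Q^m$, so
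\[
Y_m=|u_m|^2+|v_m|^2-2\re\ip{\Phi_mu_m}{v_m}.
\]
This is positive definite by Corollary~\ref{cor:contraction}. By Proposition~\ref{prop:monotone} and compactness of $T^1X$, there is $\delta>0$ such that $e^{2(1\pm\delta)t}N$ are strictly increasing along the geodesic flow $\varphi_t$.

We claim that $N$ is nondegenerate. Let $n_<(\xi)$ and $n_\leqslant(\xi)$ count its negative and its nonpositive eigenvalues. Monotonicity gives $n_\leqslant(\varphi_t\xi)\leqslant n_<(\xi)$ for $t>0$. If $N(\xi)$ were degenerate, we would have $n_\leqslant(\varphi_1\xi)<n_<(\varphi_{-1}\xi)$. This is an open condition on $\xi$, so it would hold on some periodic orbit. But $n_<$ is nonincreasing, hence constant, on a periodic orbit. This proves the claim. Thus $N$ has a constant number $r$ of negative eigenvalues, and its eigenvalues relative to $h$ are bounded away from $0$ and $\infty$.

Consider a geodesic from $x$ to $y$ of $\gm_1$-length $t=d(x,y)/2$. On the positive eigenspace of $N$ at $x$,
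\[
C|s|_y^2\geqslant N_y(s)\geqslant e^{-2(1-\delta)t}N_x(s)\geqslant C^{-1}e^{-2(1-\delta)t}|s|_x^2 .
\]
On the negative eigenspace of $N$ at $y$,
\[
C^{-1}|s|_y^2\leqslant-N_y(s)\leqslant-e^{-2(1+\delta)t}N_x(s)\leqslant Ce^{-2(1+\delta)t}|s|_x^2 .
\]
Hence $\sigma_{n-r}\geqslant C^{-1}e^{-(1-\delta)t}$ and $\sigma_{n-r+1}\leqslant Ce^{-(1+\delta)t}$. Since $\sigma_i\sigma_{n+1-i}=1$, this is a gap of index $r$.
\end{proof}

\subsection{The rational case}

\begin{lemma}\label{lem:model}
Let $E'=(E'_0\to E'_1)$ be a stable Hodge bundle which is not of the form $\Sy^1\otimes U$. Then $\Sy^{2m}\otimes E'$ satisfies \eqref{A} with $b=\rank E'$, and it has a gap of index $mb$.
\end{lemma}
\begin{proof}
The arrows in \eqref{A} are triangular, with isomorphisms on the diagonal. By Corollary~\ref{cor:contraction}, the Higgs field of $E'$ has norm at most some $c<1$. So the singular values of $E'$ lie between $e^{-ct}$ and $e^{ct}$. Those of $\Sy^{2m}$ are $e^{2jt}$ for $-m\leqslant j\leqslant m$, and the lemma follows.
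\end{proof}

\begin{proposition}\label{prop:rational}
Let $E$ be stable and rational, and satisfy \eqref{A}. Then $E$ is exceptional, or it is one of the bundles of Lemma~\ref{lem:model}.
\end{proposition}
\begin{proof}
Let $j$ be the uniformizing representation. Let $\mathbf G\subset\mathrm{GL}(V)\times\mathrm{SL}_2\C$ be the Zariski closure of the group of all lifts of the pairs $(\rho(\gamma),j(\gamma))$ to $\mathrm U(V,S)\times\mathrm{SU}_{1,1}$. It is reductive, because $V\oplus\C^2$ is a faithful semisimple module. It maps onto $\mathrm{SL}_2\C$ and preserves the graph of $\Xi$.

Exactly one simple ideal of its Lie algebra maps isomorphically onto $\mathfrak{sl}_2\C$. This ideal defines a homomorphism $\iota\colon\mathrm{SL}_2\C\to\mathrm{GL}(V)$ whose graph is normal in $\mathbf G$. If $\iota$ were trivial, then $\Xi$ would be constant, contrary to irreducibility. The isotypic components of $\iota$ are $\rho$-invariant, so there is only one. It follows that $\rho=\mathrm{Sym}^aj\otimes\rho'$, with $a\geqslant1$ and $\rho'$ irreducible. Thus $E\cong\Sy^a\otimes E'$ for a stable Higgs bundle $(E',\theta')$.

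This isomorphism respects gradings. Indeed, let $H$ and $H_a$ be the grading operators of $E$ and $\Sy^a$, so that $[H,\theta]=\theta$. The normalized partial trace $H'$ of $H$ over $\Sy^a$ satisfies $[H',\theta']=\theta'$. So $H-H_a\otimes1-1\otimes H'$ commutes with $\theta$, and is a scalar by stability.

Now decompose the Higgs fields at a point into graded Jordan blocks. By \eqref{A}, a block of $\theta$ either occupies only degree $0$, or only degree $2m+1$, or an interval containing $[1,2m]$. A block of $\theta'$ of size $c$ produces $\min(a+1,c)$ concentric blocks of $\theta$, of sizes $a+c,a+c-2,\dots$.

If $\theta'=0$, then $a\in\{2m-1,2m,2m+1\}$ and we are done. Otherwise some block has $c\geqslant2$. Any such block must produce exactly the intervals $[0,2m+1]$ and $[1,2m]$. Hence $(a,c)$ is $(2m,2)$ or $(1,2m+1)$.

In the first case $E'$ has weight one. It is not $\Sy^1\otimes U$, since $\Sy^{2m}\otimes\Sy^1$ is decomposable. So $E$ is as in Lemma~\ref{lem:model}.

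In the second case, at every point all blocks of $\theta'$ have size $2m+1$, except possibly for blocks of size one in the middle degree when $m=1$. Therefore $E'_0$ generates a Higgs subbundle isomorphic to $\Sy^{2m}\otimes(E'_0K^{-m})$. It is all of $E'$ if $m>1$, and it has the complement $\ker\theta'_1$ if $m=1$. By stability $E'\cong\Sy^{2m}\otimes U$. Then $E$ is decomposable, so this case does not occur.
\end{proof}

\subsection{The index of the gap}
Let $E$ be polystable, satisfy \eqref{A}, and have no exceptional summand. Its stable summands satisfy \eqref{A}. Those with $b=0$ are unitary and have a gap of index $0$. By Propositions~\ref{prop:gap} and~\ref{prop:rational}, the others have a gap too. So $E$ has a gap, and its index $r(E)$ is additive under direct sums.

To compute it we use a theorem of Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite[Theorem~4.1]{BGGH}: \emph{the projective moduli space of semistable Hodge bundles with given ranks and degrees is irreducible whenever it is nonempty.}

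\begin{proposition}\label{prop:index}
We have $r(E)=mb$.
\end{proposition}
\begin{proof}
We first show that $r(E)$ depends only on the ranks and degrees. Let $\mathcal M$ be the moduli space containing $E$. All its points satisfy \eqref{A}, by Lemma~\ref{lem:numerical}. The points with an exceptional summand form a closed algebraic subset, since they are the images of finitely many direct sum maps from projective varieties. As $\mathcal M$ is irreducible, the complement $\mathcal M^\circ$ is connected. Fix $\gamma\neq1$. On $\mathcal M^\circ$, no $\lambda_i(\gamma)$ equals $\ell_X(\gamma)/2$, and $r$ counts the larger ones. By continuity, $r$ is constant on $\mathcal M^\circ$.

Let $\mu$ be the slope of $E$. For bundles of slope $\mu$ satisfying \eqref{A}, all ranks and degrees are determined by the additive invariant
\[
\nu(E)=\bigl(\rank E_0,\ b,\ \rank E_{2m+1},\ \deg E_0-\mu\rank E_0,\ \deg E_{2m+1}-\mu\rank E_{2m+1}\bigr)\in\mathbb Q^5 .
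\]
We compare $E$ with five models. Two are $\mathcal O$ placed in degree $0$ or in degree $2m+1$. The other three are $\Sy^{2m}\otimes E'$, where $E'$ is $(\mathcal O\to0)$, or $(0\to\mathcal O)$, or a pair of line bundles $(L\to L')$ with nonzero arrow and $\deg L-\deg L'=1$. Tensor each model with a stable bundle so that it has slope $\mu$.

By Lemma~\ref{lem:model}, each model has a gap of index $mb$. In particular, it has no exceptional summand. With $c=m(2g-2)$, the invariants of the models are positive multiples of
\[
(1,0,0,0,0),\quad(0,0,1,0,0),\quad(1,1,0,c,0),\quad(0,1,1,0,-c),\quad(1,2,1,c+\tfrac12,-c-\tfrac12).
\]
These vectors form a basis of $\mathbb Q^5$. So there are an integer $a\geqslant1$ and direct sums $M,M'$ of models, each containing all five, with $\nu(E^{\oplus a}\oplus M)=\nu(M')$. By the first step, $a\,r(E)+r(M)=r(M')$. Since $r=mb$ for $M$ and $M'$, the same holds for $E$.
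\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:real}}
Write $E=E^\circ\oplus E^-\oplus E^+$, where $E^\pm$ collects the summands $\Sy^{2m\pm1}\otimes U$. Correspondingly, $b=b^\circ+b^-+b^+$. The bundle $E^\circ$ has a gap of index $mb^\circ$.

The singular values of $E^\pm$ are the numbers $e^{jt}$, with $j$ odd and $|j|\leqslant2m\pm1$, each repeated $b^\pm$ times. For $E^-$, those of index $mb^-$ and $mb^-+1$ are $e^t$ and $e^{-t}$. For $E^+$, those of index $mb^+$ and $mb^++1$ are $e^{3t}$ and $e^t$.

Thus $\sigma_{mb}\geqslant C^{-1}e^t$ and $\sigma_{mb+1}\leqslant Ce^t$. The first exponent improves to $(1+\delta)t$ if $b^-=0$, and the second to $(1-\delta)t$ if $b^+=0$. Evaluating on the pairs $(x,\gamma^ax)$ and letting $a\to\infty$ proves (2) and (3). In all cases $\sigma_{mb+b^+}\geqslant C^{-1}e^t$ and $\sigma_{mb+b^++1}\leqslant Ce^{(1-\delta)t}$, which proves (1).

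In Corollary~\ref{cor:real}, the polarization identifies $E^{1,2}$ with the dual of $E^{2,1}$. So Lemma~\ref{lem:numerical} gives \eqref{A}. \qed

\section{Geometry in weight three}\label{sec:three}

\subsection{Proof of Theorem~\ref{thm:three}}
Let $m=1$. In terms of $\gm_1$-arc length, part (1) says that
\begin{equation}\label{eq:convex}
\ddot w_s\geqslant4w_s .
\end{equation}
It suffices to prove this for a stable summand. If $b=0$, then $w_s$ is a nonpositive constant. For $\Sy^1\otimes U$, the function $w_s=|s|^2$ is a combination of $e^{2t}$ and $e^{-2t}$, and equality holds.

In the remaining cases, level $1$ is reached by Proposition~\ref{prop:lower}, Corollary~\ref{cor:strong} and Lemma~\ref{lem:equality}. Proposition~\ref{prop:upper} gives $\|\Phi_1\|\leqslant1$. So $e^{2t}N_1$ is nondecreasing, by Proposition~\ref{prop:monotone}. Since $w=-N_0$, the same proposition gives $\dot w+2w=-2Y_0$.

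We compare $Y_0$ and $N_1$ in the coordinates $(u_0,v_0)$. On $E_0\oplus E_3$ they equal $h$ and $2h$. The remaining part splits into planes spanned by pairs of singular vectors of $\theta_1$. On a plane with singular value $\kappa>1$,
\[
S=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
Y_0=\begin{pmatrix}-1&\kappa\\ \kappa&-1\end{pmatrix},\qquad
N_1=\frac2{\kappa^2-1}\begin{pmatrix}1&-\kappa\\-\kappa&1\end{pmatrix}.
\]
Hence $N_1$ is invertible, with $b$ negative eigenvalues, and $Y_0=2SN_1^{-1}S$. This relation is independent of the basis. In a fixed basis of $V$, it gives
\[
e^{-2t}(\dot w+2w)=-4S\,(e^{2t}N_1)^{-1}S .
\]
The right side is nondecreasing, and the derivative of the left side is $e^{-2t}(\ddot w-4w)$. This proves \eqref{eq:convex}.

For (2), consider the geodesic from $x$ to $y$, of length $t=d(x,y)/2$. By the above, all singular values of $\theta_1$ are at least $1$. Let $J$ be the unitary factor in the polar decomposition of $\theta_1(x)$. The flat sections with $s_0=s_3=0$ and $s_2=-\zeta Js_1$ at $x$ form a space of dimension $b$. They satisfy
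\[
w_s(x)=|s|_x^2,\qquad\dot w_s(x)=-4\re\ip{\zeta\theta_1s_1}{s_2}\geqslant2|s|_x^2 .
\]
By \eqref{eq:convex}, $|s|_y^2\geqslant w_s(y)\geqslant e^{2t}|s|_x^2$. So $\sigma_b\geqslant e^t$, and $d_{\mathcal X}(h_x,h_y)\geqslant\sqrt{2b}\,t$.

Finally, the squared speed of $h$ is $2\sum_i\operatorname{tr}(\theta_i^*\theta_i)$. It is positive by \eqref{A}. Each $\theta_i$ has rank at most $b$, so Lemma~\ref{lem:schwarz} bounds it by $2b(3+4+3)$. Thus $d_{\mathcal X}(h_x,h_y)\leqslant\sqrt{20b}\,t$. \qed

\subsection{Developing map}
Let $E=(E_1\to E_2\to E_3)$ be polystable, with ranks $(p,p,q-p)$, where $1\leqslant p<q$, and with $\theta_1$ an isomorphism. Let $\mathcal Q\subset\mathbb P(V)$ be the set of isotropic lines. For $[s]\in\mathcal Q$, we have $s_2\neq0$ and $w_s=2|s_1|^2$. Also $Dw_s=-2\ip{\theta_1s_1}{s_2}$. Put
\[
\widetilde{\mathcal D}=\{(x,[s])\in\D\times\mathcal Q\mid\ip{\theta_1s_1}{s_2}=0\text{ at }x\}.
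\]

\begin{proposition}\label{prop:domain}
The projection $\widetilde{\mathcal D}\to\mathcal Q$ is an equivariant diffeomorphism onto an open set. The projection $\widetilde{\mathcal D}\to\D$ is a smooth fiber bundle whose fiber is an $S^{2q-3}$-bundle over $\mathbb{CP}^{p-1}$.
\end{proposition}
\begin{proof}
The Hessian of $w_s$ is positive definite. Where $s_1\neq0$ this follows from \eqref{eq:convex}. Where $s_1=0$ we have $\ddot w_s=4|\theta_1^*s_2|^2>0$. So $w_s$ has at most one critical point, and it is nondegenerate. The first statement follows from the implicit function theorem.

For the second, send $(x,[s])$ to $[s_2]\in\mathbb P(E_2)$. Once $s_2$ is fixed, the pair $(s_1,s_3)$ ranges over the sphere of radius $|s_2|$ in $(\theta_1^*s_2)^\perp\oplus E_3$. Thus $\widetilde{\mathcal D}$ is the unit sphere bundle of a smooth complex vector bundle of rank $q-1$ over $\mathbb P(E_2)$.
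\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
The topological type of a representation is a pair of degrees $(a,c)$, modulo $\mathbb Z\cdot(p,q)$, for the parts of rank $p$ and $q$. Each type which occurs gives exactly one component \cite[Section~5]{BGGH}. Put $\mu=(a+c)/(p+q)$ and $\tau=2(p\mu-a)$, so that $|\tau|=|\Tol|$. Complex conjugation of $\rho$ changes the sign of $\tau$ and preserves the conclusions. We may therefore assume
\begin{equation}\label{eq:range}
\max\{0,2p-q\}(2g-2)\leqslant\tau\leqslant p(2g-2).
\end{equation}

We look for a polystable Hodge bundle $E_1\to E_2\to E_3$ with ranks $(p,p,q-p)$ and degrees
\[
\bigl(a+p(2g-2),\ a,\ c-a-p(2g-2)\bigr).
\]
The numbers $e_i=\deg E_i-\mu\rank E_i$ are then
\[
e_1=p(2g-2)-\tau/2,\qquad e_2=-\tau/2,\qquad e_3=\tau-p(2g-2).
\]
By \cite[Theorem~4.1]{BGGH}, such a bundle exists when the conditions (C0)--(C3) of that paper hold. For our ranks and degrees they read $e_3\leqslant0\leqslant e_1$, together with
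\[
\begin{cases}
e_2\leqslant0,& q>2p,\\
e_2\leqslant e_3+p(2g-2),&q=2p,\\
e_2\leqslant e_3+(q-p)(2g-2)\ \text{ and }\ e_1+e_2\leqslant2e_3+3(q-p)(2g-2),&q<2p.
\end{cases}
\]
All of them follow from \eqref{eq:range}.

By Lemma~\ref{lem:numerical}, $\theta_1$ is an isomorphism. Since $E_0=0$, there is no summand $\Sy^3\otimes U$. Part (1) now follows from Theorems~\ref{thm:main} and~\ref{thm:three}. Part (2) follows from Proposition~\ref{prop:domain}, because $\pi_1(X)$ acts freely, properly and cocompactly on $\D$ and the fiber is compact. \qed

\end{document}
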